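\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\rstab}{r_{stab}}

\title{Internal versus External Stability and the Stability Radius:\\
a Scalar Lyapunov Function Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clark, Latushkin, Montgomery-Smith and Randolph proved that a
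nonautonomous linear system on Banach spaces is exponentially stable
exactly when it is stabilizable, detectable and input-output stable in
$L^p$, $1\le p<\infty$. In this paper their theorem, with all five of
its equivalent conditions, is deduced from one scalar identity,
$w'=-az$, between two comparable functions. The proof uses neither
evolution semigroups nor the stability theorems of Datko and Perron,
and it gives an explicit rate of decay. The same lemma, together with
the construction of an eigenvector, yields the bounds of these authors
for the stability radius.
\end{abstract}

%----------------------------------------------------------------
\section{Introduction}

The subject of this paper is the uniform exponential stability of the
control system
\[
\dot x(t)=A(t)x(t)+B(t)u(t),\qquad y(t)=C(t)x(t),\qquad t\ge0,
\]
where the state, input and output lie in Banach spaces and the
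operators $A(t)$ may be unbounded. S.~Clark, Y.~Latushkin,
S.~Montgomery-Smith and T.~Randolph \cite[Theorems~5.1 and~5.3]{CLMR}
showed that \emph{such a system is internally stable if and only if it
is stabilizable and detectable and its input-output operator is bounded
on $L^p$}. Our purpose is to give a short proof of this theorem from the
definitions. A finite-dimensional version is due to B.~D.~O.~Anderson
\cite{And}. For systems with unbounded $B$ and $C$, which are not
considered here, see R.~Rebarber \cite{Reb}, G.~Weiss and R.~Rebarber
\cite{WR}, and R.~Schnaubelt \cite{Sch}. Recent results that assume
controllability and observability instead can be found in \cite{AW}.

The difficulty is to pass from an integral estimate to exponential
decay. In \cite{CLMR} one first shows, by operator identities, that the
solution operator of the inhomogeneous equation is bounded on
$L^p(\bbR_+,X)$. An evolution semigroup and a change of variables in
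$L^p(\bbR,L^p(\bbR_+,X))$ then reduce the problem to a convolution
criterion for semigroups \cite{Datko,vN}. The shortest earlier route
that we know works with orbits. Stabilizability gives an $L^p$ estimate
for the output of a free orbit. Detectability and a convolution
inequality turn this into an $L^p$ estimate for the state. One then
needs R.~Datko's theorem \cite{Datko}, whose usual proof establishes in
turn a uniform bound, algebraic decay, and, by iteration, exponential
decay.

We keep the estimate for the output and replace everything after it by
one differentiation. Detectability bounds $\|x(t)\|^p$ by a multiple of
a weighted mean $z(t)$ formed from the initial state and the
\emph{past} output. Let $w(t)$ be $z(t)$ plus a suitable multiple of the
integral of $\|y\|^p$ over the \emph{future}. The output cancels from
the derivative of $w$, leaving $w'=-az$ with $a>0$. The estimate for the
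output says that $w$ and $z$ are comparable, so both decay
exponentially. No preliminary bound on the state, in $L^p$ or in
$L^\infty$, is needed, and nothing is iterated.

The ingredients of $w$ have a history. An integral over the future of
an orbit is a classical Lyapunov function; cf.~\cite{Datko}. The
function $z$ is a norm observer in the sense of E.~D.~Sontag and Y.~Wang
\cite{SW}; see also \cite{KSW}. The idea of adding a function that
expresses detectability to a future cost is used by G.~Grimm,
M.~J.~Messina, S.~E.~Tuna and A.~R.~Teel \cite{GMTT} in discrete-time
model predictive control, and this is the closest precedent we know for
our lemma. For detectable semigroups on Banach spaces, Q.~Chen,
A.~Mironchenko and F.~Wirth \cite{CMW} construct a function of this kind
from an equivalent norm. The point of the present paper is that, when
applied along a single orbit, these ideas prove the whole theorem of
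\cite{CLMR}. No function on the state space has to be constructed, and
the orbit, which is merely continuous, is never differentiated.

Section~\ref{sec:prelim} contains the definitions, and
Section~\ref{sec:scalar} the scalar argument, Lemma~\ref{lem}. In
Section~\ref{sec:radius} the lemma is used to recover the bounds on the
stability radius from \cite[Theorems~4.1 and~4.2]{CLMR}. The main
result, Theorem~\ref{main}, is proved in Section~\ref{sec:main}, which
does not depend on Section~\ref{sec:radius}. Only one of its four
sufficient conditions for stability requires an estimate, since the
other three are special cases of it. Corollary~\ref{rate} records the
rate of decay. The frequency-domain formulas and the counterexamples of
\cite{CLMR} are not revisited.

%----------------------------------------------------------------
\section{Notation and Preliminaries}\label{sec:prelim}

Let $X$, $U$ and $Y$ be complex Banach spaces, let $\bbR_+=[0,\infty)$,
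and fix $1\le p<\infty$. We write $L^\infty(\bbR_+,\calL_s(X,Y))$ for
the strongly measurable, essentially bounded functions whose values are
bounded operators from $X$ to $Y$. For such a function $C$, the symbol
$\|C\|$ stands for the essential supremum of $\|C(t)\|$. Integrals of
vector-valued functions are Bochner integrals.

\begin{defn}
An \emph{evolution family} is a family
$\Phi=\{\Phi(t,s)\}_{t\ge s\ge0}$ of bounded operators on $X$, strongly
continuous in $(t,s)$, with $\Phi(s,s)=I$ and
$\Phi(t,r)\Phi(r,s)=\Phi(t,s)$ for $t\ge r\ge s$. It is
\emph{exponentially bounded} if $\|\Phi(t,s)\|\le Me^{\omega(t-s)}$ for
some $M\ge1$, $\omega\in\bbR$ and all $t\ge s\ge0$. It is
\emph{exponentially stable} if this holds with some $\omega<0$.
\end{defn}

A \emph{system} $(\Phi,B,C)$ consists of an exponentially bounded
evolution family and of functions $B\in L^\infty(\bbR_+,\calL_s(U,X))$
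and $C\in L^\infty(\bbR_+,\calL_s(X,Y))$. Multiplication by $B$ and $C$
defines bounded operators $\calB$ and $\calC$ between the corresponding
$L^p$ spaces. For locally integrable $h$ and $u$ put
\[
(\bbG h)(t)=\int_0^t\Phi(t,r)h(r)\,dr,\qquad \bbL u=\calC\bbG\calB u.
\]
Thus $\bbL$ is the \emph{input-output operator}. The system is called
\emph{internally stable} if $\Phi$ is exponentially stable, and
\emph{input-output stable} if $\bbL$ maps $L^p(\bbR_+,U)$ boundedly into
$L^p(\bbR_+,Y)$. The next definition is that of \cite{CLMR}.

\begin{defn}
The system is \emph{stabilizable} if, for some
$F\in L^\infty(\bbR_+,\calL_s(X,U))$ and some exponentially stable
evolution family $\Phi_F$,
\begin{equation}\label{stab}
\Phi_F(t,s)\xi=\Phi(t,s)\xi+\int_s^t\Phi(t,r)B(r)F(r)\Phi_F(r,s)\xi\,dr.
\end{equation}
It is \emph{detectable} if, for some
$K\in L^\infty(\bbR_+,\calL_s(Y,X))$ and some exponentially stable
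evolution family $\Phi_K$,
\begin{equation}\label{det}
\Phi_K(t,s)\xi=\Phi(t,s)\xi+\int_s^t\Phi_K(t,r)K(r)C(r)\Phi(r,s)\xi\,dr.
\end{equation}
Both identities are required for all $t\ge s\ge0$ and $\xi\in X$.
\end{defn}

%----------------------------------------------------------------
\section{A Scalar Lyapunov Function}\label{sec:scalar}

In the applications of the following lemma, $f$ is the norm of the state
and $g$ is a multiple of the norm of the output. The first hypothesis
says that the present state controls the future output. The second says
that the initial state and the past output control the present state.

\begin{lem}\label{lem}
Let $a,M>0$ and $c\ge0$. Suppose that $f,g:[s,\infty)\to[0,\infty)$ are
measurable and that, for every $t\ge s$,
\begin{gather}
\int_t^\infty g(r)^p\,dr\le c\,f(t)^p,\label{future}\\
f(t)\le M\Bigl(e^{-a(t-s)}f(s)+\int_s^t ae^{-a(t-r)}g(r)\,dr\Bigr).
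\label{past}
\end{gather}
Then, with $\gamma=1+acM^p$,
\[
f(t)^p\le\gamma M^pe^{-a(t-s)/\gamma}f(s)^p,\qquad t\ge s.
\]
\end{lem}

\begin{proof}
By \eqref{future}, $g^p$ is integrable, so the functions
\[
z(t)=e^{-a(t-s)}f(s)^p+\int_s^t ae^{-a(t-r)}g(r)^p\,dr,\qquad
w(t)=z(t)+a\int_t^\infty g(r)^p\,dr
\]
are locally absolutely continuous. The weights in \eqref{past} have
total mass $e^{-a(t-s)}+\int_s^tae^{-a(t-r)}\,dr=1$. Hence
$f^p\le M^pz$ by Jensen's inequality, and then $z\le w\le\gamma z$ by
\eqref{future}. Since $z'=-az+ag^p$ almost everywhere,
\[
w'=-az\le-\frac a\gamma\,w\quad\text{almost everywhere.}
\]
Therefore $w(t)\le e^{-a(t-s)/\gamma}w(s)$. It remains to note that
$f(t)^p\le M^pw(t)$ and $w(s)\le\gamma z(s)=\gamma f(s)^p$.
\end{proof}

%----------------------------------------------------------------
\section{Stability Radius}\label{sec:radius}

In this section $\Phi$ is exponentially stable, say
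$\|\Phi(t,s)\|\le Me^{-a(t-s)}$ with $a>0$. By Young's convolution
inequality $\bbG$, and hence $\bbL$, is bounded on $L^p$. For
$\Delta\in L^\infty(\bbR_+,\calL_s(Y,U))$ the perturbed evolution family
$\Phi_\Delta$ is defined by the Volterra equation
\begin{equation}\label{pert}
\Phi_\Delta(t,s)\xi=\Phi(t,s)\xi
 +\int_s^t\Phi(t,r)B(r)\Delta(r)C(r)\Phi_\Delta(r,s)\xi\,dr,
\end{equation}
which is uniquely solvable by successive approximation (see, e.g.,
\cite{CP}). The \emph{stability radius} $\rstab(\Phi,B,C)$ is the
supremum of those $\rho\ge0$ for which $\Phi_\Delta$ is exponentially
stable whenever $\|\Delta\|\le\rho$. We use the convention $1/0=\infty$.

\subsection{The lower bound}

The following estimate is due to D.~Hinrichsen and A.~J.~Pritchard
\cite[Theorem~3.2]{HP94}; in \cite{CLMR} it is derived from the spectral
theory of evolution semigroups. Here the usual small-gain argument
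\cite{Zames} gives \eqref{future}, and equation \eqref{pert} gives
\eqref{past}.

\begin{thm}\label{lower}
If $\Phi$ is exponentially stable, then $\rstab(\Phi,B,C)\ge1/\|\bbL\|$.
\end{thm}

\begin{proof}
Suppose that $q:=\|\bbL\|\,\|\Delta\|<1$. Fix $s\ge0$ and $\xi\in X$,
and put $x(t)=\Phi_\Delta(t,s)\xi$ and $y(t)=C(t)x(t)$. For $T>s$ let
$u=\Delta y$ on $[s,T]$ and $u=0$ elsewhere. By \eqref{pert},
$y=C(\cdot)\Phi(\cdot,s)\xi+\bbL u$ on $[s,T]$, so
\[
\|y\|_{L^p(s,T)}\le M(pa)^{-1/p}\|C\|\,\|\xi\|+q\,\|y\|_{L^p(s,T)}.
\]
These norms are finite because $x$ is continuous. Absorbing the last
term and letting $T\to\infty$, we obtain
$\|y\|_{L^p(s,\infty)}\le N\|\xi\|$ with $N$ independent of $s$ and
$\xi$.

Now take $f(t)=\|x(t)\|$ and $g(t)=k\|y(t)\|$, where
$k=\|B\|\,\|\Delta\|/a$. The estimate just proved, with $(t,x(t))$ in
place of $(s,\xi)$, gives \eqref{future} with $c=(kN)^p$. Taking norms
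in \eqref{pert} gives \eqref{past}. By Lemma~\ref{lem}, $\Phi_\Delta$ is
exponentially stable.
\end{proof}

\subsection{Autonomous systems}

For the upper bound we use the rank-one perturbation of
\cite{HP86,HP94}, as is done in \cite{CLMR}. It creates an imaginary
eigenvalue, so the pointwise and dichotomy radii of \cite{CLMR} can be
bypassed.

\begin{thm}
If $A$ generates an exponentially stable, strongly continuous semigroup,
$\Phi(t,s)=e^{(t-s)A}$, and $B$ and $C$ are constant, then
\[
\frac1{\|\bbL\|}\le\rstab(\Phi,B,C)\le
\frac1{\sup_{\sigma\in\bbR}\|C(i\sigma-A)^{-1}B\|}.
\]
\end{thm}

\begin{proof}
The first inequality is Theorem~\ref{lower}. For the second, let
$\sigma\in\bbR$ and a unit vector $u\in U$ be such that
$x=(i\sigma-A)^{-1}Bu$ satisfies $Cx\ne0$; if there are none, there is
nothing to prove. The Hahn--Banach theorem provides a rank-one operator
$\Delta:Y\to U$ with $\Delta Cx=u$ and $\|\Delta\|=1/\|Cx\|$. Then
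$(A+B\Delta C)x=Ax+Bu=i\sigma x$, so
$\Phi_\Delta(t,s)=e^{(t-s)(A+B\Delta C)}$ is not exponentially stable.
Thus $\rstab(\Phi,B,C)\le1/\|Cx\|$. Take the infimum over $\sigma$
and~$u$.
\end{proof}

%----------------------------------------------------------------
\section{Internal and External Stability}\label{sec:main}

From now on $\Phi$ is only assumed to be exponentially bounded.

\subsection{The equivalence}

The following is \cite[Theorem~5.3]{CLMR}. The equivalence of (i) and
(v) is the statement quoted in the Introduction.

\begin{thm}\label{main}
For a system $(\Phi,B,C)$ and $1\le p<\infty$, the following are
equivalent:
\begin{enumerate}
\item $\Phi$ is exponentially stable;
\item $\bbG$ is bounded on $L^p(\bbR_+,X)$;
\item the system is stabilizable, and
 $\bbG\calB:L^p(\bbR_+,U)\to L^p(\bbR_+,X)$ is bounded;
\item the system is detectable, and
 $\calC\bbG:L^p(\bbR_+,X)\to L^p(\bbR_+,Y)$ is bounded;
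\item the system is stabilizable and detectable, and
 $\bbL:L^p(\bbR_+,U)\to L^p(\bbR_+,Y)$ is bounded.
\end{enumerate}
\end{thm}

\begin{proof}
If (i) holds, then $\bbG$ is bounded by Young's convolution inequality,
and one may take $F=0$ and $K=0$. This gives (ii)--(v).

Assume (v), and choose $M\ge1$ and $a>0$ such that
\begin{equation}\label{Ma}
\|\Phi_F(t,s)\|\le Me^{-a(t-s)},\qquad
\|\Phi_K(t,s)\|\le Me^{-a(t-s)},\qquad t\ge s\ge0.
\end{equation}
Fix $s\ge0$ and $\xi\in X$, and put $x(t)=\Phi(t,s)\xi$ and
$y(t)=C(t)x(t)$. Let $u(r)=F(r)\Phi_F(r,s)\xi$ for $r\ge s$, and
$u(r)=0$ for $r<s$. Applying $C(t)$ to \eqref{stab} gives
$y(t)=C(t)\Phi_F(t,s)\xi-(\bbL u)(t)$ for $t\ge s$. Hence
\begin{equation}\label{output}
\|y\|_{L^p(s,\infty)}\le N\|\xi\|,\qquad
N=M(pa)^{-1/p}\bigl(\|C\|+\|\bbL\|\,\|F\|\bigr).
\end{equation}
Take $f(t)=\|x(t)\|$ and $g(t)=\|K\|\,\|y(t)\|/a$. Since
$x(r)=\Phi(r,t)x(t)$ for $r\ge t$, estimate \eqref{output} with
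$(t,x(t))$ in place of $(s,\xi)$ gives \eqref{future} with
$c=(\|K\|N/a)^p$. Identity \eqref{det} reads
\[
x(t)=\Phi_K(t,s)\xi-\int_s^t\Phi_K(t,r)K(r)y(r)\,dr,
\]
and taking norms gives \eqref{past}. The constants $a$, $M$ and $c$ do
not depend on $s$ or $\xi$, so Lemma~\ref{lem} yields (i).

Finally, (ii), (iii) and (iv) are instances of (v). Indeed, for large
$\lambda$ the evolution family $e^{-\lambda(t-s)}\Phi(t,s)$ is
exponentially stable. Because
\[
e^{-\lambda(t-s)}=1-\int_s^t\lambda e^{-\lambda(r-s)}\,dr
 =1-\int_s^t\lambda e^{-\lambda(t-r)}\,dr,
\]
this family satisfies \eqref{stab} with $B=I$, $F=-\lambda I$, and
\eqref{det} with $C=I$, $K=-\lambda I$. So every system with $B=I$ is
stabilizable, and every system with $C=I$ is detectable. Conditions
(ii), (iii) and (iv) are therefore condition (v) for the systems
$(\Phi,I,I)$, $(\Phi,B,I)$ and $(\Phi,I,C)$, respectively, and each of
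them implies (i).
\end{proof}

\begin{rmk}
Datko's theorem, in its uniform form, states that an exponentially
bounded evolution family is exponentially stable if
$\|\Phi(\cdot,s)\xi\|_{L^p(s,\infty)}\le N\|\xi\|$ for some $N$ and all
$s$ and $\xi$. It was not used above, but it comes out of the proof. Its
hypothesis is an estimate of the form \eqref{output} for the detectable
system with $C=I$, and the argument after \eqref{output} uses nothing
else.
\end{rmk}

\subsection{The rate of decay}

Inserting the value of $c$ found above into Lemma~\ref{lem} gives a
quantitative form of the theorem.

\begin{cor}\label{rate}
Assume condition \textup{(v)} of Theorem~\ref{main}, and let $M$ and $a$
be as in \eqref{Ma}. Then, for $t\ge s\ge0$,
\[
\|\Phi(t,s)\|\le M\gamma^{1/p}e^{-a(t-s)/(p\gamma)},\qquad
\gamma=1+\frac1p
\left(\frac{M^2\|K\|\bigl(\|C\|+\|\bbL\|\,\|F\|\bigr)}{a}\right)^{p}.
\]
\end{cor}

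For $p=1$ the exponent in this estimate is attained.

\begin{example}
Consider the scalar system $\dot x=-\beta x+u$, $y=x$, where $\beta>0$,
and take $F=K=-k$ with $k\ge0$. Here $M=1$, $a=\beta+k$ and
$\|\bbL\|=1/\beta$. For $p=1$ we find $\gamma=1+k/\beta$. The rate given
by the corollary is $a/\gamma=\beta$, which is the true rate of decay
for every $k$.\hfill$\diamondsuit$
\end{example}

%----------------------------------------------------------------
\end{document}
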